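\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\V}{\mathcal V}
\newcommand{\cyc}[1]{\langle #1\rangle}

\title{A short proof of the sharp bound for planar graphs\\ with everywhere positive combinatorial curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a simple connected plane graph of minimum degree at least 3 whose combinatorial curvature is positive at every vertex. Ghidelli proved that it is a prism, is an antiprism, or has at most 208 vertices, and 208 is best possible. We give a short self-contained proof of this theorem. It uses five discharging rules and can be checked by hand.

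\medskip\noindent
\emph{Keywords:} planar graph, combinatorial curvature, positive curvature, discharging.

\noindent\emph{MSC:} 05C10, 05C35.
\end{abstract}

\section*{Introduction}

Let $G$ be a connected graph drawn on the sphere, and think of each face as a regular Euclidean polygon. The \emph{combinatorial curvature} $K(v)$ of a vertex is its angle defect divided by $2\pi$. The curvatures add up to 2, so a large graph can be positively curved everywhere only if most of its vertices are nearly flat. Prisms and antiprisms are arbitrarily large examples. The other simple examples of minimum degree at least 3 are known as \emph{planar PCC graphs}.

In their solution of a conjecture of Higuchi \cite{Hig}, DeVos and Mohar \cite{DM} bounded the order of a planar PCC graph by 3444 and asked for the true maximum. A graph with 138 vertices appears in \cite{RBK}. Graphs with 208 vertices were found by Nicholson and Sneddon \cite{NS}, and another one independently by Ghidelli \cite{Ghi} and Oldridge \cite{Old}. Oh \cite{Oh} reduced the upper bound to 380, and Oldridge \cite{Old} obtained 244 under a hypothesis on face sizes. Ghidelli \cite{Ghi} then proved that the answer is 208. For related bounds under nonnegative curvature, see Hua and Su \cite{HS}.

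To our knowledge, the proof in \cite{Ghi} is the only one available. It sorts the vertices into seven classes, adds nine families of special discharging rules, and analyses seven classes of faces. A second discharging argument excludes big faces. This gives the bound 210, after which a double count excludes 210 vertices and a surgery along a chain of triangles excludes 209.

The aim of this article is a much shorter proof of the same bound. There are four simplifications.
\begin{itemize}
\item The special rules around faces of size 11 are replaced by one rule, under which vertices of large curvature pay a fixed sum to certain neighbours.
\item Most transfers go directly from vertex to vertex. Only faces of size 11, 40 and 41 need a separate count of charges.
\item We need only a crude bound on face sizes, which follows from a weighted count of edges.
\item One local argument about pentagons replaces the treatment of 210 and 209 vertices. No surgery is needed.
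\end{itemize}
Sections \ref{sec:notation} and \ref{sec:prelim} contain notation and preliminary lemmas, and Section \ref{sec:main} states the theorem and the plan. The proof is completed in Sections \ref{sec:rules}--\ref{sec:end}, and Section \ref{sec:examples} discusses sharpness. We neither use nor reprove the second theorem of \cite{Ghi}, that faces have size at most 41.

The method is discharging, as in \cite{DM,Oh,Ghi}. No lemma of those papers is assumed, but several ideas come from \cite{Ghi}: the use of parity on odd faces, the use of vertices just outside a face to pay for it, the distinction between two kinds of $(3,11,13)$-vertices, and the separate treatment of vertices of curvature $1/105$. Further debts are noted where they occur. Section and lemma numbers in \cite{Ghi} refer to the extended arXiv version.

\section{Notation}\label{sec:notation}

Let $G$ be a finite simple connected graph embedded in the sphere, with vertex set $\V$. The \emph{size} of a face is the length of its boundary walk, and an \emph{$N$-face} is a face of size $N$. A vertex $v$ of degree $d$ has $d$ \emph{corners}. If they lie in faces of sizes $a_1,\dots,a_d$, then
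\[
K(v):=1-\frac d2+\frac1{a_1}+\dots+\frac1{a_d}.
\]
Euler's formula gives
\begin{equation}\label{eq:euler}
\sum_{v\in\V}K(v)=2.
\end{equation}

\begin{definition}
The graph $G$ is a \emph{planar PCC graph} if it is neither a prism nor an antiprism, and every vertex $v$ has degree at least 3 and $K(v)>0$.
\end{definition}

From now on $G$ is such a graph. The \emph{type} of $v$ is the multiset $(a_1,\dots,a_d)$. We write $\cyc{a_1,\dots,a_d}$ to specify the cyclic order as well, up to reflection. We say that $v$ \emph{sees} $[a,b,c]$ if three consecutive corners at $v$ have sizes $a,b,c$. In that case $a$ and $c$ are the \emph{flanks} of the middle corner. An \emph{$(a,b)$-edge} lies between an $a$-face and a $b$-face.

Faces need not be bounded by cycles. We always count the vertices and edges of a face along its boundary walk, with multiplicity.

\section{Admissible vertices and preliminary lemmas}\label{sec:prelim}

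\subsection{The admissible types}

We give each vertex the \emph{charge}
\[
c(v):=33\,(104K(v)-1)=3432K(v)-33 .
\]
The factor 33 makes the most important charges integers. Solving $K(v)>0$ gives the standard list of types in Table \ref{tab:types} (compare \cite[Table 1]{DM}), which we use without further mention. In particular, no vertex has two corners of size at least 12.

\begin{table}[ht]\centering
\begin{tabular}{lcccc}
\toprule
type & largest $N$ & $K-1/N$ & least charge & $c<0$ when\\
\midrule
$(3,3,N)$ & $\infty$ & $1/6$ & $>539$ & \\
$(3,4,N)$ & $\infty$ & $1/12$ & $>253$ & \\
$(3,5,N)$ & $\infty$ & $1/30$ & $>81.4$ & \\
$(3,6,N)$, $(4,4,N)$, $(3,3,3,N)$ & $\infty$ & $0$ & $>-33$ & $N\ge105$\\
$(3,7,N)$ & 41 & $-1/42$ & $>-31.1$ & $N\ge30$\\
$(3,8,N)$ & 23 & $-1/24$ & $>-26.8$ & $N\ge20$\\
$(3,9,N)$ & 17 & $-1/18$ & $>-21.8$ & $N\ge16$\\
$(3,10,N)$ & 14 & $-1/15$ & $>-16.7$ & $N=14$\\
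$(3,11,N)$ & 13 & $-5/66$ & $-29$ & $N\ge12$\\
$(4,5,N)$ & 19 & $-1/20$ & $>-24$ & $N\ge17$\\
$(4,6,N)$, $(3,3,4,N)$ & 11 & $-1/12$ & $-7$ & $N=11$\\
$(4,7,N)$ & 9 & $-3/28$ & $>-19.4$ & $N=9$\\
$(5,5,N)$ & 9 & $-1/10$ & $>5.1$ & \\
$(5,6,N)$, $(3,3,5,N)$ & 7 & $-2/15$ & $-11/35$ & $N=7$\\
$(3,4,4,N)$, $(3,3,3,3,N)$ & 5 & $-1/6$ & $81.4$ & \\
\bottomrule
\end{tabular}
\caption{The admissible types. In each row $N$ is the largest entry.}\label{tab:types}
\end{table}

\begin{lemma}\label{lem:parity}
Let $S$ be a set of integers. A face of odd size has an odd number of corners whose flanks are both in $S$ or both outside $S$.
\end{lemma}
\begin{proof}
Colour each edge of the face according to whether the size of the face across it is in $S$. The colour changes an even number of times along the boundary walk.
\end{proof}

\subsection{A crude bound on the size of faces}

The first paragraph of the next proof is a special case of the fact that large faces cannot be close \cite[Lemma 4.2]{CC}, \cite[Lemma 2.4]{Ghi}. The idea of bounding a face through the curvature near it goes back to \cite{DM}.

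\begin{lemma}\label{lem:90}
Every face of $G$ has size at most $90$.
\end{lemma}
\begin{proof}
Call a face \emph{big} if its size is at least 42. Call a vertex \emph{flat} if it has type $(3,6,N)$, $(4,4,N)$ or $(3,3,3,N)$ with $N\ge42$. A \emph{rung} is a $(3,6)$-, $(4,4)$- or $(3,3)$-edge joining two flat vertices. We first show that there is no rung $vw$, using the fact that no triangle has two edges on big faces.
\begin{description}
\item[Case $(3,6)$.] The triangle on $vw$ would have two edges on big faces.
\item[Case $(4,4)$.] Let $vv'w'w$ be either square on $vw$. The edges $vv'$ and $ww'$ lie on big faces, so the face across $v'w'$ is a triangle or a square. A triangle would have two edges on big faces. Hence $v'w'$ is again a rung.
\item[Case $(3,3)$.] At each of $v,w$, exactly one of the two triangles on $vw$ is next to the big face, and it is not the same triangle at both ends. Let $vwz$ be the one that is next to the big face at $v$. Across $wz$ lies a triangle that is next to the big face at $w$. Thus $z$ sees $[N,3,3]$ with $N\ge42$, and $z$ cannot have degree 3. Hence $wz$ is again a rung. The other triangle on $vw$ is symmetric.
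\end{description}
In the last two cases, repeating the step produces a closed strip of squares or of triangles whose rims bound big faces. Then $G$ is a prism or an antiprism, a contradiction.

Now let $\sigma$ be a big face. Put $e(v)=K(v)-1/N$ if $v$ lies on a big face of size $N$, and $e(v)=K(v)$ otherwise. Then $e\ge0$, and $\sum e(v)\le1$ by \eqref{eq:euler}. Give weight 1 to each $(3,3)$-edge and weight 2 to each $(3,6)$- or $(4,4)$-edge. Let $s(v)$ be the total weight at $v$. We have $s(v)\le6$ for every type, and $s(v)=2$ if $v$ is flat.

Every non-flat vertex satisfies $s(v)\le180\,e(v)$. Indeed, the only such vertices with $s>0$ and $e<1/30$ are
\begin{itemize}
\item $(3,3,5,7)$ and $(3,3,4,a)$ with $a\ge9$, where $s\le1$ and $e\ge1/132$;
\item $(3,6,a)$, $(4,4,a)$ and $(3,3,3,a)$ with $31\le a\le41$, where $s=2$ and $e\ge1/41$.
\end{itemize}
A non-flat vertex of $\sigma$ has $s\le1$ and $e\ge1/30$, so it even satisfies $s(v)+2\le180\,e(v)$. Since there are no rungs, every weighted edge at a flat vertex ends at a non-flat one. Therefore twice the size of $\sigma$ is at most
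\[
\sum_{v\text{ not flat}}s(v)+2\,\#\{v\text{ on }\sigma:\ v\text{ not flat}\}\le180\sum_{v}e(v)\le180.\qedhere
\]
\end{proof}

\section{The main theorem and outline of the proof}\label{sec:main}

\begin{theorem}[Ghidelli \cite{Ghi}]\label{thm:main}
Every planar PCC graph has at most $208$ vertices.
\end{theorem}

By \eqref{eq:euler}, the total charge is
\begin{equation}\label{eq:total}
\sum_{v\in\V}c(v)=33\,(208-\#\V).
\end{equation}
Call a vertex \emph{marginal} if its type is $(5,6,7)$ or $(3,3,5,7)$. It then has curvature $1/105$ and charge $-11/35$. These small deficits need not be paid locally, for the following reason.

\begin{lemma}\label{lem:33}
If the non-marginal vertices have total charge at least $33$, then $\#\V\le208$.
\end{lemma}
\begin{proof}
Some vertex is not marginal, so by \eqref{eq:euler} there are fewer than 210 marginal vertices. Their total charge exceeds $-66$. Hence \eqref{eq:total} exceeds $-33$, and $\#\V<209$.
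\end{proof}

In Section \ref{sec:rules} we redistribute the charge among the vertices and the 11-faces, which start with charge 0. Write $c^*$ for the final charge. Sections \ref{sec:vertices} and \ref{sec:11} prove the following.

\begin{proposition}\label{prop:main}\leavevmode
\begin{enumerate}
\item[(i)] Marginal vertices and vertices of type $(3,7,40)$ or $(3,7,41)$ keep their charge. Every other vertex has $c^*\ge0$.
\item[(ii)] A vertex of type $(3,5,N)$ has $c^*\ge33$. So does a vertex whose faces all have size at most $7$, unless it is marginal or has type $(4,7,7)$ or $\cyc{4,3,4,5}$.
\item[(iii)] A vertex of type $(3,3,3,N)$ with no neighbour of type $(3,11,13)$ has $c^*\ge11/7$.
\item[(iv)] Every $11$-face has $c^*\ge0$.
\end{enumerate}
\end{proposition}

In Section \ref{sec:40} we show that Lemma \ref{lem:33} applies whenever there is a face of size 40 or 41. A counterexample to the theorem therefore has no such face, and consequently none of the vertices in (ii). In Section \ref{sec:end} we deduce that its marginal vertices come in groups of five, each paid for by a vertex from (iii).

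\section{The discharging rules}\label{sec:rules}

\subsection{The five rules}

We call a vertex
\begin{itemize}
\item \emph{rich} if $K\ge1/12$ (so that $c\ge253$), or if its type is $(3,3,4,7)$;
\item \emph{thin} if its type is $(4,7,8)$, $(4,7,9)$, or $(4,5,N)$ with $N\ge14$;
\item \emph{poor} if its type is $(3,3,4,11)$, $(4,6,11)$, or $(3,11,N)$ with $11\le N\le13$.
\end{itemize}
The rules are applied in the following order.

\begin{description}
\item[(R1)] On each face of size 13 or 19, choose a vertex whose flanks there are $3,3$ or $3,5$ or $4,4$. It pays each other vertex of the face $16.5$ if the size is 13, and $4$ if the size is 19.

\item[(R2)] Let $u$ have type $(3,a,N)$ with $a\ge7$ and $12\le N\le39$. Let $uvw$ be its triangle, with $uv$ on the $N$-face.
\begin{enumerate}
\item[(a)] If $a=11$ and $v$ is not of the same type as $u$, then $v$ pays $16.5$ to $u$.
\item[(b)] If $N\ge14$ and $c(u)<0$, then $u$ receives $-c(u)$. The payer is $w$ if $v$ has type $(3,b,N)$ with $b\ge7$, and is $v$ otherwise.
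\end{enumerate}

\item[(R3)] From each thin vertex, walk along the boundary of its pentagon or heptagon, starting with the edge that is not on its square. The first non-thin vertex reached pays it $20$.

\item[(R4)] Each vertex of type $(3,3,4,11)$ or $(4,6,11)$ receives a \emph{gift} of $44$ from every rich neighbour, and a gift of $40$ from every neighbour of type $\cyc{4,3,4,5}$.

\item[(R5)] Each poor vertex passes its whole current charge, positive or negative, to its 11-face. A vertex of type $(3,11,11)$ passes half through each of its two corners of size 11. Every other vertex of an 11-face pays that face $70$ if it is rich, and $35$ if not.
\end{description}

The choice in (R1) is possible by Lemma \ref{lem:parity} with $S=\{3,5\}$. The walk in (R3) ends by the same lemma with $S=\{4\}$. Each payment in (R2b) is less than 33. When $w$ is the payer, it has type $(3,a,b)$ with $7\le a,b\le10$, and it pays at most twice.

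\subsection{Payments along edges}

We regard a payment in (R3) as made along the last edge of the walk, and a gift as made along the edge to its recipient. An edge used in (R3) borders a pentagon or a heptagon, and an edge used in (R4) borders only faces of size 3, 4, 6 or 11. So no edge is used in both rules.

\begin{lemma}\label{lem:edges}\leavevmode
\begin{enumerate}
\item[(a)] Rule (R3) uses only $(4,5)$-, $(4,7)$-, $(7,8)$- and $(7,9)$-edges, and $(5,N)$-edges with $14\le N\le19$. Under it a vertex pays at most $40$ along each edge. The only exceptions are the types $(4,4,7)$, $(3,7,8)$ and $(3,7,9)$, which pay at most $120$ in total under (R3) and (R4).
\item[(b)] A vertex of type $\cyc{4,3,4,5}$ pays at most $80$ in total.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The list of edges is read off from the thin types. On a $p$-face with $p\in\{5,7\}$, consecutive thin vertices walk in opposite directions. From a maximal run of $k\le p-1$ thin vertices, at most $\lceil k/2\rceil$ walks therefore arrive along a given edge. This is at most two unless $p=7$ and $k\ge5$.

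If $k=6$, the payer's flanks are both 4 or both in $\{8,9\}$, so its type is $(4,4,7)$. If $k=5$ and three walks arrive, one of them starts next to the payer. Its edge is then a $(7,8)$- or $(7,9)$-edge, and the payer has type $(3,7,8)$ or $(3,7,9)$. These three types have at most two edges usable in (R3), and none usable in (R4).

(b) Let $z$ be the vertex, and let $zxyv$ be one of its two squares, with $zx$ on the pentagon. It suffices to show that $z$ does not pay along both $zx$ and $zv$. If it did, $x$ would have type $(4,5,N)$ with $N\ge14$, and $v$ would have type $(3,3,4,11)$. The face across $yv$ would be either the 11-face at $v$, or a triangle adjacent to both that face and the $N$-face. In either case some vertex would have corners of sizes 11 and $N$, which is impossible.
\end{proof}

\section{Analysis of the vertices}\label{sec:vertices}

We prove parts (i)--(iii) of Proposition \ref{prop:main}. Poor vertices end with charge 0, so let $v$ be a vertex that is not poor. Let $N$ be the largest entry of its type.

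\begin{description}
\item[Case $N\le10$.] Only (R2b), (R3) and (R4) apply. If $K(v)\ge1/12$, then by Lemma \ref{lem:edges} the vertex pays at most $3\cdot44+66$ if it has degree 3, and at most $5\cdot44$ otherwise. So $c^*(v)\ge253-220=33$. The types with $K<1/12$ that can pay anything are these.
\begin{center}
\begin{tabular}{lcc}
\toprule
type & charge at least & pays at most\\
\midrule
$(3,a,b)$, $7\le a\le b\le10$ & $81.4$ & $66$\\
$(4,6,7)$; $(4,5,a)$, $8\le a\le10$ & $138$ & $40$\\
$(4,7,7)$ & $89$ & $80$\\
$(3,3,4,7)$ & $171$ & $40+2\cdot44$\\
$\cyc{3,4,4,5}$ & $81.4$ & $40$\\
$\cyc{4,3,4,5}$ & $81.4$ & $80$\\
\bottomrule
\end{tabular}
\end{center}
Apart from the marginal types, the only type of negative charge is $(4,7,9)$, which receives 20. For (ii), note that a non-marginal type with $N\le7$ starts with at least $81.4$.

\item[Case $N=11$.] If $v$ is rich, then $K(v)\ge1/11$ and its degree is at most 4, so $c^*(v)\ge279-4\cdot44-70=33$. Type $(3,a,11)$ with $7\le a\le10$ has charge at least $50.2$ and pays 35. Type $(4,5,11)$ has charge $107.4$ and pays at most $40+35$.

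\item[Case $N\ge12$, type $(4,5,N)$.] If $N\le13$, the charge is at least $59.4$ and $v$ pays at most 40. If $N\ge14$, then $v$ pays nothing, has charge greater than $-20$ after (R1), and receives 20 in (R3).

\item[Case $N\ge12$, type $(3,a,N)$ with $7\le a\le10$.] If $N\le13$, then $v$ pays at most $16.5$. For $N=12$ its charge is at least $24.2$. For $N=13$ its charge is positive and it receives $16.5$ in (R1). If $N\ge14$, then $v$ pays nothing, and (R2b) covers any deficit when $N\le39$.

\item[Case $N\ge12$, other types.] Put $b_N:=3432/N-33$. The types $(3,6,N)$, $(4,4,N)$ and $(3,3,3,N)$ have charge $b_N$. They pay nothing under (R3) and (R4) unless $N=12$, when they pay at most 88. The types $(3,3,N)$, $(3,4,N)$ and $(3,5,N)$ have charge at least $b_N+114.4$ and pay at most 44 under these two rules.

It remains to subtract from $b_N$ the payments under (R1) and (R2). There are at most two payments under (R2), and for $N\ge35$ they go to vertices of type $(3,7,N)$. By Lemma \ref{lem:90}, the following ranges are exhaustive.
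\begin{center}
\begin{tabular}{ll}
\toprule
$N$ & what remains of $b_N$ is at least\\
\midrule
$12$ & $253-2\cdot16.5-88=132$\\
$13$ & $231-12\cdot16.5-2\cdot16.5=0$\\
$19$ & $b_{19}-18\cdot4-66>9$\\
$14,\dots,34$, except $19$ & $b_{34}-66>11/7$\\
$35,\dots,39$ & $b_{39}+2\,(b_{39}-3432/42)=11/7$\\
$40,\dots,90$ & $b_{90}>5$\\
\bottomrule
\end{tabular}
\end{center}
When $N=13$ and $v$ has no neighbour of type $(3,11,13)$, nothing is paid under (R2), and at least 33 remains.
\end{description}
This proves (i), (ii) and (iii).

\section{Analysis of faces with 11 edges}\label{sec:11}

Let $\sigma$ be an 11-face, and suppose for a contradiction that $c^*(\sigma)<0$. We denote the poor types by letters.
\begin{center}
\begin{tabular}{cll}
\toprule
letter & type & contribution to $\sigma$\\
\midrule
$C$ & $(3,11,11)$ & $9.5$\\
$L$ & $(3,11,12)$, $(3,11,13)$ & at least $-12.5$ if next to a $C$ on $\sigma$; otherwise at least $4$\\
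$H$ & $(4,6,11)$ & $-7$ plus gifts\\
$X$ & $\cyc{3,4,3,11}$ & $-7$ plus gifts\\
$Y$ & $\cyc{3,3,4,11}$ & $-7$ plus gifts\\
\bottomrule
\end{tabular}
\end{center}
For the second row, note that an $L$ has charge $-7$ or $-12.5$ after (R1). It receives $16.5$ in (R2a) unless the third vertex $w$ of its triangle is a $C$.

Let $m$ be the number of $(11,11)$-edges of $\sigma$. Their ends are the $2m$ occurrences of $C$ on $\sigma$. The $L$'s likewise come in adjacent pairs, joined by $(11,12)$- or $(11,13)$-edges. Let $\ell$ be the number of $L$'s next to a $C$, so that $\ell\le2m$, and let $\ell'$ be the number of other $L$'s. Let $\gamma$ be the sum of the gifts to vertices of $\sigma$. Comparing each of the eleven contributions with $-7$ gives
\begin{equation}\label{eq:11}
c^*(\sigma)\ge-77+33m-5.5\,\ell+11\,\ell'+\gamma .
\end{equation}
Here $33m-5.5\,\ell\ge22m\ge0$, so \emph{there is at most one gift}.

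A rich vertex on $\sigma$ would add 77 to the right side of \eqref{eq:11}. Any other non-poor vertex is an end of an $(a,11)$-edge of $\sigma$ with $a\in\{5,7,8,9,10\}$, and the two ends of that edge would add at least $2\cdot42$. So \emph{every vertex of $\sigma$ is poor}. By Lemma \ref{lem:parity} with $S=\{3,6\}$, \emph{the number of $X$'s is odd}.

We use three facts from Table \ref{tab:types}.
\begin{enumerate}
\item[(F1)] A vertex that sees $[4,3,4]$ is rich or has type $\cyc{4,3,4,5}$.
\item[(F2)] A non-rich vertex on both a triangle and a square has type $(3,4,4,5)$ or $(3,3,4,a)$ with $8\le a\le11$.
\item[(F3)] A non-rich vertex that sees $[a,3,3]$ with $8\le a\le11$ has type $\cyc{a,3,3,4}$.
\end{enumerate}
The next lemma, with the pairing of $X$'s that follows it, is a condensed form of the analysis leading to \cite[Lemma 8.2]{Ghi}.

\begin{lemma}\label{lem:X}
Let $v,u,u',v'$ be consecutive on $\sigma$, where $v$ is an $X$. Then at least one of the following holds:
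\begin{enumerate}
\item[(a)] $u$ is a $C$;
\item[(b)] $u$ is an $L$, and $v$ receives a gift of $44$ from the third vertex of the triangle on $vu$;
\item[(c)] $u$ is a $Y$, and $u$ or $u'$ receives a gift of $44$;
\item[(d)] $v,u,u',v'$ read $XYYX$.
\end{enumerate}
Moreover, at most one of the two neighbours of $v$ along $\sigma$ is a $Y$.
\end{lemma}
\begin{proof}
Let $vuw$ be the triangle on $vu$. Then $w$ lies on the square at $v$, and $u$ is not an $H$. If $u$ is an $L$, then $w$ has type $(3,4,12)$ or $(3,4,13)$, and (b) holds. If $u$ were an $X$, then $w$ would see $[4,3,4]$ and make two gifts, by (F1).

Suppose that $u$ is a $Y$. Then $w$ sees $[4,3,3]$. It is not rich, since it would make two gifts. By (F2) it has type $\cyc{4,3,3,a}$ with $a\ge8$. If this happened on both sides of $v$, the vertex opposite $v$ in its square would see $[a,4,\tilde a]$ with $a,\tilde a\ge8$, which is impossible. This proves the last assertion.

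Now assume also that (c) fails. Let $uws$ be the second triangle at $u$, and let $usru'$ be its square. The vertex $u'$ is a $Y$ or an $H$, so no neighbour of $u$ or $u'$ is rich. The vertex $s$ sees $[a,3,4]$, so it has type $\cyc{a,3,4,3}$ by (F2). Hence $r$ sees $[3,4,3]$ if $u'$ is a $Y$, and $[3,4,6]$ if $u'$ is an $H$. By (F2), $u'$ is a $Y$ and $r$ has type $\cyc{3,4,3,a'}$ with $a'\ge8$.

Let $u'rw'$ and $u'w'v'$ be the triangles at $u'$. Then $w'$ sees $[a',3,3]$, so it has type $\cyc{a',3,3,4}$ by (F3). Thus $v'$ sees $[11,3,4]$ and is an $X$, which is (d).
\end{proof}

By the last assertion of the lemma, the patterns $XYYX$ match some of the $X$'s in disjoint pairs. The number of $X$'s is odd, so some $X$ is unmatched. On each side of it one of (a), (b), (c) holds. Gifts arising on the two sides are different, so (a) holds on at least one side.

\begin{description}
\item[Case (a) holds on exactly one side.] Then $m\ge1$ and $\gamma\ge44$. If $m\ge2$, then \eqref{eq:11} gives $c^*(\sigma)\ge-77+44+44>0$. If $m=1$, then $\ell\le1$, because one of the two $C$'s is next to an $X$. The number of $L$'s is even, so $\ell'\ge\ell$. Hence $c^*(\sigma)\ge-77+33+44=0$.

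\item[Case (a) holds on both sides.] Then $\sigma$ contains the pattern $CCXCC$, so $m\ge2$ and $\ell\le2m-2$. By \eqref{eq:11},
\[
c^*(\sigma)\ge22m-66+11\,\ell'+\gamma .
\]
Thus $m=2$ and there are no gifts. The boundary reads $CCXCC\,x_1\cdots x_6$, where no $x_i$ is a $C$. The vertex $x_1$ lies on a triangle, so it is not an $H$.

If $x_1$ were an $X$, Lemma \ref{lem:X} would make $x_1x_2x_3x_4$ read $XYYX$. Applied at $x_4$, it would then make $x_5$ a $C$, which it is not.

If $x_1$ were a $Y$, let $x_1w$ be its $(3,3)$-edge and let $x_1ws$ be the triangle next to its square. Then $w$ would see $[11,3,3]$ and have type $\cyc{11,3,3,4}$ by (F3). So $s$ would see $[4,3,4]$ and make a gift, by (F1).

Hence $x_1$ is an $L$, and by symmetry so is $x_6$. Their partners $x_2$ and $x_5$ give $\ell'\ge2$. Therefore $c^*(\sigma)\ge44-66+22=0$.
\end{description}
Both cases contradict $c^*(\sigma)<0$. The proof of Proposition \ref{prop:main} is complete.

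\section{Analysis of faces with 40 or 41 edges}\label{sec:40}

The count of adjacent heptagons below follows \cite[Section 12]{Ghi}.

\begin{lemma}\label{lem:40}
If $G$ has a face of size $40$ or $41$, then $\#\V\le208$.
\end{lemma}
\begin{proof}
The faces of these sizes are pairwise vertex-disjoint. For each such face $\sigma$, of size $N$, we show that its vertices hold at least 33 in total, after some further payments from \emph{helpers} that lie on no such face. We then check that the helpers keep nonnegative charge. Proposition \ref{prop:main} and Lemma \ref{lem:33} then give the result.

Let $h$ be the number of $(7,N)$-edges of $\sigma$, so that $2h$ of its vertices have type $(3,7,N)$. Let $k$ be the number of its vertices of type $(3,3,N)$, $(3,4,N)$ or $(3,5,N)$. Only the first two of these types pay anything on $\sigma$, namely at most one gift. The final charges on $\sigma$ therefore add up to
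\[
T\ge N b_N-2h\cdot\frac{3432}{42}+114k\ge2079-\frac{1144}{7}\,h+114k .
\]
If $h\le12$, then $T>117$. So assume $h\ge13$, in which case
\[
T\ge-46-164(h-13)+114k .
\]
Deleting the $(7,N)$-edges cuts the boundary of $\sigma$ into $h$ paths, each of which begins and ends with a $(3,N)$-edge. Let $g$ be the number of paths of length 1. Counting edges gives $g\ge3h-41$.

\begin{description}
\item[Case $g\ge1$.] Then $g\ge h-13$. The triangle on each path of length 1 has a third vertex of type $(3,7,7)$, with charge greater than 375. These helpers raise the total to at least $-46-164g+375g>33$.

\item[Case $g=0$.] Then $h=13$, and it suffices to find 79 more. So we may assume $k=0$. Then $\sigma$ has no $(4,N)$- or $(5,N)$-edges, because a maximal run of such edges would end at a vertex counted by $k$. The thirteen paths have total length 27 or 28, so one of them has length 3 or 4.

If this path contains a $(6,N)$-edge, then a single triangle separates that edge from a $(7,N)$-edge. The third vertex of this triangle has type $(3,6,7)$ and charge greater than 457. We take it as a helper.

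Otherwise the first two interior vertices $v_1,v_2$ of the path have type $(3,3,3,N)$. The third vertex $w$ of the triangle on $v_1v_2$ sees $[3,3,3]$. It does not have type $(3,3,3,a)$ with $a\ge8$, since the third vertex of the first triangle of the path would then have corners $7,3,3,a$. So all faces at $w$ have size at most 7, and either $K(w)\ge1/12$ or $w$ has type $(3,3,3,3,5)$. We let $w$ pay 40 along each of the $(3,3)$-edges $wv_1$ and $wv_2$.
\end{description}

A helper of type $(3,7,7)$ or $(3,6,7)$ has only one triangle, and that triangle borders $\sigma$. So it pays nothing under (R1)--(R5) and helps only once. In the last construction, the edges $wv_1$ and $wv_2$ carry no other payment. If $K(w)\ge1/12$, then $w$ still pays at most 44 per edge, hence at most $220<253$ in all. A vertex of type $(3,3,3,3,5)$ pays nothing under (R1)--(R5). It has only three $(3,3)$-edges, so it helps at most one face, and $80<81.4$.
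\end{proof}

\section{Marginal vertices and conclusion}\label{sec:end}

Suppose that $\#\V\ge209$. By Lemma \ref{lem:40} there is no face of size 40 or 41, so only marginal vertices have negative final charge. By Lemma \ref{lem:33}, no vertex has $c^*\ge33$. Proposition \ref{prop:main}(ii) now gives:
\begin{quote}
$(*)$\quad No vertex has type $(3,5,N)$. Every vertex whose faces all have size at most 7 is marginal or has type $(4,7,7)$ or $\cyc{4,3,4,5}$.
\end{quote}
In particular, both ends of every $(3,5)$-, $(5,6)$- or $(5,7)$-edge are marginal. So if a pentagon has one marginal vertex, all five of its vertices are marginal. We call such a pentagon \emph{marginal}. Our description of these pentagons adapts the local arguments of \cite[Lemmas 16.1 and 17.2]{Ghi}.

\begin{lemma}\label{lem:triangle}
If a triangle has a vertex of type $\cyc{3,5,3,7}$, then its other two vertices have type $\cyc{3,3,5,7}$.
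\end{lemma}
\begin{proof}
Let $vv_1v_2$ be the triangle, where $v$ is the given vertex, $vv_1$ lies on the pentagon and $vv_2$ lies on the heptagon. The vertex $v_1$ is marginal, so the face across $v_1v_2$ has size 3 or 7. Size 7 would give $v_2$ the type $(3,7,7)$, contrary to $(*)$. So $v_1$ has type $\cyc{3,3,5,7}$, and $v_2$ sees $[7,3,3]$. By $(*)$, $v_2$ has type $\cyc{3,3,5,7}$ too.
\end{proof}

\begin{lemma}\label{lem:pentagon}
The faces adjacent to a marginal pentagon have sizes $7,3,3,7,3$ in cyclic order.
\end{lemma}
\begin{proof}
Let $P$ be a marginal pentagon. By Lemma \ref{lem:parity} with $S=\{7\}$, it has a vertex $v$ of type $\cyc{3,5,3,7}$. By Lemma \ref{lem:triangle}, the sizes around $P$ are $7,3,3,7,a$, and $a\in\{3,6\}$.

Suppose $a=6$, and let $Q$ be a heptagon adjacent to $P$. The common edge is followed on $Q$ by a $(6,7)$-edge, whose far end has type $(5,6,7)$ by $(*)$. This end lies on a marginal pentagon $P'$ that is adjacent to a hexagon. So the sizes around $P'$ are also $7,3,3,7,6$, and five consecutive faces around $Q$ have sizes $3,5,6,5,3$.

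Let $v_1$ be the end of the common edge of $P$ and $Q$ that is adjacent to $v$. Its triangles are $vv_1v_2$ and $v_1v_2t$, where $v_1t$ lies on $Q$. By Lemma \ref{lem:triangle}, $v_2t$ is a $(3,5)$-edge. So $t$ is marginal and sees $[7,3,5]$, which means that it has type $\cyc{3,5,3,7}$. The same holds for the corresponding vertex $t'$ obtained from $P'$.

The path from $t$ to $t'$ just described uses five edges of $Q$. The other two are $ty$ and $yt'$ for some vertex $y$, and both border triangles. By Lemma \ref{lem:triangle} applied at $t$, the vertex $y$ has type $\cyc{3,3,5,7}$. Its flanks on $Q$ are then 3 and 5, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We keep the assumption $\#\V\ge209$. Each marginal pentagon $P$ has an adjacent triangle that lies between its two heptagons. The two vertices that this triangle shares with $P$ have type $\cyc{3,3,5,7}$, so its third vertex $w_P$ sees $[3,3,3]$. By $(*)$, $w_P$ has type $(3,3,3,N)$ with $N\ge8$.

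All four neighbours of $w_P$ lie on heptagons, so $c^*(w_P)\ge11/7$ by Proposition \ref{prop:main}(iii). Also, $w_P$ determines $P$, which is the face across its middle triangle.

Every marginal vertex lies on exactly one marginal pentagon $P$. The five vertices of $P$ have total charge $-5\cdot11/35=-11/7$, which is covered by $w_P$. All other final charges are nonnegative. So the total charge is nonnegative, and \eqref{eq:total} gives $\#\V\le208$, a contradiction.
\end{proof}

\section{PCC graphs with 208 vertices}\label{sec:examples}

Theorem \ref{thm:main} is sharp. Two graphs that attain the bound are drawn in \cite[Section 18]{Ghi}, and they account for the tight constants in our proof.

The graph of Nicholson and Sneddon \cite{NS} shown there has 96 vertices of type $(3,11,13)$, 40 of type $(3,3,4,11)$, 64 of type $(3,11,11)$ and 8 of type $(3,3,3,13)$. Its total charge is
\[
96\cdot(-29)+40\cdot(-7)+64\cdot19+8\cdot231=0 .
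\]
Correspondingly, there is no slack in the row $N=13$ of Section \ref{sec:vertices} or in the last case of Section \ref{sec:11}.

The graph of Ghidelli and Oldridge \cite{Ghi,Old} consists of 26 copies of one motif. Each copy has one vertex of type $(3,3,3,39)$, two of type $(3,7,39)$ and five marginal vertices, with total charge
\[
55-2\cdot\frac{187}{7}-5\cdot\frac{11}{35}=0 .
\]
This is the exact cancellation used at the end of Section \ref{sec:end}.

\begin{thebibliography}{9}

\bibitem{CC} B.~Chen and G.~Chen, Gauss--Bonnet formula, finiteness condition, and characterizations of graphs embedded in surfaces, \emph{Graphs Combin.} 24 (2008), 159--183.

\bibitem{DM} M.~DeVos and B.~Mohar, An analogue of the Descartes--Euler formula for infinite graphs and Higuchi's conjecture, \emph{Trans. Amer. Math. Soc.} 359 (2007), 3287--3300.

\bibitem{Ghi} L.~Ghidelli, On the largest planar graphs with everywhere positive combinatorial curvature, \emph{J. Combin. Theory Ser. B} 158 (2023), 226--263. Extended version: arXiv:1708.08502.

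\bibitem{Hig} Y.~Higuchi, Combinatorial curvature for planar graphs, \emph{J. Graph Theory} 38 (2001), 220--229.

\bibitem{HS} B.~Hua and Y.~Su, The set of vertices with positive curvature in a planar graph with nonnegative curvature, arXiv:1801.02968.

\bibitem{NS} R.~Nicholson and J.~Sneddon, New graphs with thinly spread positive combinatorial curvature, \emph{New Zealand J. Math.} 41 (2011), 39--43.

\bibitem{Oh} B.-G.~Oh, On the number of vertices of positively curved planar graphs, \emph{Discrete Math.} 340 (2017), 1300--1310.

\bibitem{Old} P.~R.~Oldridge, \emph{Characterizing the polyhedral graphs with positive combinatorial curvature}, M.Sc. thesis, University of Victoria, 2017.

\bibitem{RBK} T.~R\'eti, E.~Bitay and Z.~Kosztol\'anyi, On the polyhedral graphs with positive combinatorial curvature, \emph{Acta Polytech. Hungar.} 2 (2005), 19--37.

\end{thebibliography}

\end{document}
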